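\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Anisotropic double bubbles]{\bf The sharp double-bubble inequality\\ for arbitrary anisotropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp lower bound on the energy of a double bubble which holds for every convex Wulff shape, in every dimension, and for every interface weight. For equal volumes, the bound is attained exactly when the Wulff shape is a prism and the two bubbles are stacked prisms. For centrally symmetric prisms in $\R^3$ and the classical weight, we show that stacked prisms are the only minimizers for all volume ratios between $1/2$ and $2$.
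\end{abstract}

\maketitle

\section{Introduction}

The double-bubble problem asks for the cheapest way to enclose and separate two given volumes. For the Euclidean area, the solution is the standard double bubble. We refer to \cite{Foisy} for the plane, to \cite{HMRR} for $\R^3$, to \cite{Reichardt} for $\R^n$, and to \cite{Lawlor} for weighted interfaces. Clusters with more chambers are treated in \cite{MN,Wang}. These results rely on the symmetries of the Euclidean norm, which the surface energy of a crystal does not have.

In this paper, the anisotropy is arbitrary. Let $n\ge2$ and let $K\subset\R^n$ be a {\it convex body}, that is, a compact convex set with nonempty interior. We write $h_K(\nu)=\max_{x\in K}x\cdot\nu$ for its support function. The anisotropic perimeter with {\it Wulff shape} $K$ is
$$P_K(X)=\int_{\partial^*X}h_K(\nu_X)\dd\Hm^{n-1},$$
where $\partial^*X$ is the reduced boundary of $X$ and $\nu_X$ is its outer normal \cite{AFP,Maggi}. A {\it configuration} is a pair $(A,B)$ of disjoint sets of finite perimeter and finite volumes $V_A=|A|$ and $V_B=|B|$. Sets are identified up to null sets. We put $C=A\cup B$, $V=V_A+V_B$, and $\Sigma=\partial^*A\cap\partial^*B$. Given a weight $\alpha\in(0,1)$, the energy of the configuration is
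\begin{align}
E_K(A,B)&:=P_K(C)+\alpha\int_\Sigma\big(h_K(\nu_A)+h_K(-\nu_A)\big)\dd\Hm^{n-1}\nonumber\\
&\phantom{:}=\alpha P_K(A)+\alpha P_K(B)+(1-\alpha)P_K(C).\label{eq:energy}
\end{align}
If $K=-K$, then $h_K$ is a norm, and every norm arises in this way. The interface then costs $2\alpha$ times as much as the outer boundary, so that $\alpha=1/2$ is the classical case. The cube $K=[-1,1]^n$ gives the $\ell_1$-norm. The {\it double-bubble problem} is
\begin{equation}\label{eq:problem}
\min\big\{E_K(A,B)\colon (A,B)\ \text{is a configuration with given volumes } V_A,V_B>0\big\}.
\end{equation}

We call $K$ a {\it prism} if $K=K_0+[0,1]\ell$, where the {\it base} $K_0$ is a compact convex subset of a hyperplane and the {\it axis} $\ell$ is a vector transversal to it. The base need not be a polytope. A configuration is {\it stacked} if, for some such representation of $K$ and up to a translation,
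\begin{equation}\label{eq:stacked}
A=r\big(K_0+[0,s]\ell\big),\qquad B=r\big(K_0+[s,1+\alpha]\ell\big)
\end{equation}
with $r>0$ and $0<s<1+\alpha$. The numbers $r$ and $s$ are determined by the volumes, and the energy of \eqref{eq:stacked} is $n((1+\alpha)|K|)^{1/n}V^{(n-1)/n}$. Our main result is the following.

\begin{theorem}[Sharp double-bubble inequality]\label{thm:main}
Let $n\ge2$ and $\alpha\in(0,1)$, and let $K\subset\R^n$ be a convex body. Every configuration satisfies
\begin{equation}\label{eq:main}
E_K(A,B)\ \ge\ n\Big(\frac{1+\alpha}{2}\,|K|\Big)^{1/n}\Big(V_A^{\frac{n-1}{n}}+V_B^{\frac{n-1}{n}}\Big).
\end{equation}
If $V_A=V_B>0$, equality holds if and only if $K$ is a prism and $(A,B)$ is stacked. In particular, for every prism and for equal volumes, the minimizers of \eqref{eq:problem} are exactly the stacked configurations.
\end{theorem}

In the classical case, \eqref{eq:main} says that a double bubble costs at least $(3/4)^{1/n}$ times as much as two separate Wulff shapes, whatever the norm. For comparison, two equal Euclidean bubbles in $\R^3$ achieve the factor $(27/32)^{1/3}$. In three dimensions we can also treat unequal volumes.

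\begin{theorem}[Prismatic crystals in three dimensions]\label{thm:3d}
Let $\alpha=1/2$, let $K\subset\R^3$ be a centrally symmetric prism, and let $V_B/V_A\in[1/2,2]$. Then the minimizers of \eqref{eq:problem} are exactly the stacked configurations, and the minimal energy is $3(3|K|/2)^{1/3}V^{2/3}$.
\end{theorem}

Hexagonal prisms and circular cylinders are covered, for instance. The range of ratios cannot be enlarged for any prism. Outside it, one does better by placing the lower half of a small copy of $K$ on a base of a large copy of $K$.

Anisotropic double bubbles have mostly been studied in the plane. {\sc Morgan, French, \& Greenleaf} \cite{MFG} introduced planar Wulff clusters and solved the $\ell_1$ problem. Further proofs and general weights can be found in \cite{DOP,FGS2,WBT}. The hexagonal norm is considered in \cite{DOPhex}, and regularity and unbounded clusters for general planar norms in \cite{Benitez,FPS}. The closest earlier work is by {\sc Friedrich, G\'orny, \& Stefanelli} \cite{FGS3}. They proved Theorem \ref{thm:3d} for the cube, which confirmed a conjecture of {\sc Wecht, Barber, \& Tice} \cite{WBT} in this range of ratios. We know of no published solution for another anisotropy in dimension $n\ge3$, apart from linear images of the cube and of the ball.

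The argument of \cite{FGS3} slices the configuration by parallel planes, and it needs the product structure of the cube. For general $K$, we cut the configuration and the Wulff shape at the same time, as {\sc Hadwiger \& Ohmann} \cite{HO} did in their proof of the Brunn--Minkowski inequality. Such a cut never increases the energy. Its direction can be chosen so that both bubbles are halved. Repeated cuts then produce thin pieces, as in the localization method of \cite{GM,LS,PW}, and on these pieces the labels $A$ and $B$ depend on one variable less. When a single variable is left, the constant $(1+\alpha)/2$ comes from the isoperimetric inequality of {\sc Lov\'asz \& Simonovits} \cite{LS}. No regularity theory for minimizers is needed.

Theorem \ref{thm:3d} follows the slicing strategy of \cite{FGS3}. The explicit planar solution used there is replaced by a planar estimate for arbitrary norms, see Proposition \ref{prop:planar}. We do not know whether this estimate has an analogue in higher dimensions. We also make no claim on the shape of minimizers when $K$ is not a prism.

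Both theorems are proved in Section \ref{sec:proof} from a number of auxiliary results, whose proofs are collected in Section \ref{sec:aux}.

\section{Proof of the main results}\label{sec:proof}

\subsection{Notation and basic facts}\label{sec:notation}

We set $q=(n-1)/n$ and denote the right-hand side of \eqref{eq:main} by $\Lambda_K(A,B)$. A triple $(A,B,K)$ is {\it extremal} if $V_A=V_B>0$ and $E_K(A,B)=\Lambda_K(A,B)$. The Wulff inequality states that
\begin{equation}\label{eq:wulff}
P_K(X)\ge n|K|^{1/n}|X|^q,
\end{equation}
with equality for $|X|>0$ only if $X$ is homothetic to $K$ \cite{FM,Maggi}. In particular,
\begin{equation}\label{eq:nowall}
E_K(A,B)>\Lambda_K(A,B)\qquad\text{if } V>0 \text{ and } \Hm^{n-1}(\Sigma)=0.
\end{equation}
The quotient $E_K/\Lambda_K$ does not change if we translate $K$, translate or dilate $(A,B)$, or apply one invertible linear map to all of $A$, $B$, and $K$.

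We call $x_n$ the vertical coordinate, and we write $X_y=\{x'\colon(x',y)\in X\}$ for horizontal slices. If the range of $x_n$ on $K$ is $[0,1]$, the {\it profile} of $K$ is $g(y)=|K_y|/|K|$. By the Brunn--Minkowski theorem and its equality case \cite{Schneider}, $g$ is log-concave, and it is constant only if $K$ is a prism with horizontal base.

Suppose that $K=K_0\times[0,1]$. Then $h_K(\nu)=h_{K_0}(\nu')+\max\{\nu_n,0\}$. Let $M_A$, $M_B$, and $M$ be the measures of the sets of vertical lines which meet $A$, $B$, and $C$, respectively, in positive length. Applying the slicing formulas \cite{AFP,Maggi} to the three terms in \eqref{eq:energy}, as in the slicing lemma of \cite{FGS3}, we get
\begin{equation}\label{eq:slicing}
E_K(A,B)\ge N+\int_\R E_{K_0}(A_y,B_y)\dd y,\qquad N:=\alpha M_A+\alpha M_B+(1-\alpha)M.
\end{equation}
Equality holds if and only if almost every vertical line meets each of $A$, $B$, and $C$ in an interval.

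The induction will run on the following notion. For a linear subspace $U\subset\R^n$ of dimension $m$, let
$$\iota_U(A,B)=\int_{U^\perp}\min\big\{\Hm^m(A\cap(x+U)),\,\Hm^m(B\cap(x+U))\big\}\dd x.$$
This quantity is translation invariant, monotone under inclusion, and Lipschitz with respect to the $L^1$-distance. It satisfies $\iota_{LU}(LA,LB)=|\det L|\,\iota_U(A,B)$ for invertible linear maps $L$. We say that $(A,B)$ has {\it rank at most $k$} if $\iota_U(A,B)=0$ for some $U$ of codimension $k$. Every configuration has rank at most $n$. Rank at most one means that, for some direction, almost no hyperplane slice contains both phases.

Finally, we describe the bisection. Let $V_A,V_B>0$ and fix a two-dimensional subspace $\Pi$. By the ham-sandwich theorem in $\Pi$, some hyperplane with normal in $\Pi$ halves both $A$ and $B$. We halve $K$ by a parallel hyperplane, and we match the halves lying on the same side. Then we repeat the operation on each of the two resulting triples. After $j$ steps, $\R^n$ is divided into a family $\mathcal Q_j$ of $2^j$ convex {\it cells}, all invariant under translations by $\Pi^\perp$. Each $Q\in\mathcal Q_j$ carries a triple $(A_Q,B_Q,K_Q)$, where $A_Q=A\cap Q$, $B_Q=B\cap Q$, and the convex bodies $K_Q$ tile $K$. The three volumes are $2^{-j}V_A$, $2^{-j}V_B$, and $2^{-j}|K|$. We write $E_Q$ and $\Lambda_Q$ for the two sides of \eqref{eq:main} for this triple, so that $\Lambda_Q=2^{-j}\Lambda_K(A,B)$.

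\subsection{Statements of auxiliary results}\label{sec:statements}

The first two lemmas concern the bisection.

\begin{lemma}[Cutting]\label{lem:cut}
For every $j$, we have $\sum_{Q\in\mathcal Q_j}E_Q\le E_K(A,B)$. If equality holds, then $h_{K_Q}(\pm\nu_A)=h_K(\pm\nu_A)$ almost everywhere on $\partial^*A_Q\cap\partial^*B_Q$, for all $Q\in\mathcal Q_j$.
\end{lemma}

\begin{lemma}[Reduction of the rank]\label{lem:thin}
Suppose that $\iota_U(A,B)=0$ and $\Pi\subset U^\perp$. Then there are unit vectors $\theta_Q\in\Pi$ such that
$$\lim_{j\to\infty}\sum_{Q\in\mathcal Q_j}\iota_{U+\R\theta_Q}(A_Q,B_Q)=0.$$
If all cuts have the same unit normal $\theta$, one can take $\theta_Q=\theta$.
\end{lemma}

The next lemma passes to the limit in rescaled cells.

\begin{lemma}[Compactness]\label{lem:compact}
Assume that \eqref{eq:main} holds for all convex bodies and all configurations of rank at most $k$, and let $U$ have codimension $k$. Let the convex bodies $K_j$ converge to a convex body $K$ in the Hausdorff distance. Let $(A_j,B_j)$ be configurations with fixed positive volumes and with $\iota_U(A_j,B_j)\to0$. Then
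$$\liminf_{j\to\infty}\frac{E_{K_j}(A_j,B_j)}{\Lambda_{K_j}(A_j,B_j)}\ge1.$$
If all triples $(A_j,B_j,K_j)$ are extremal, then, up to translations and a subsequence, $(A_j,B_j)$ converges in $L^1$ to a configuration $(A,B)$ such that $\iota_U(A,B)=0$ and $(A,B,K)$ is extremal.
\end{lemma}

We also need two situations in which the problem can be solved directly.

\begin{lemma}[Prisms]\label{lem:prism}
Let $K=K_0\times[0,1]$ and $V_B/V_A\in[\alpha,1/\alpha]$. Assume that either
\begin{itemize}
\item[(i)] for almost every $y$, one of the slices $A_y$ and $B_y$ is null, or
\item[(ii)] $M_A=M_B=M$.
\end{itemize}
Then $E_K(A,B)\ge n((1+\alpha)|K|)^{1/n}V^q$, with equality if and only if $(A,B)$ is stacked with horizontal base.
\end{lemma}

\begin{proposition}[Rank one]\label{prop:rankone}
Let $U$ be a hyperplane and suppose that $\iota_U(A,B)=0$. Then \eqref{eq:main} holds. If $(A,B,K)$ is extremal, then $K$ is a prism with base parallel to $U$, and $(A,B)$ is stacked with respect to this base.
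\end{proposition}

The last result is only used for Theorem \ref{thm:3d}. For $a,b\ge0$, let
$$\Phi_\lambda(a,b)=a+b+\lambda\min\{3a,\,3b,\,a+b\}.$$

\begin{proposition}[Planar estimate]\label{prop:planar}
Let $\alpha=1/2$, and let $K_0=-K_0\subset\R^2$ be a convex body of unit area which is not a parallelogram. Then there is $\lambda>1/2$ such that $E_{K_0}(A,B)\ge2\sqrt{\Phi_\lambda(|A|,|B|)}$ for all planar configurations.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

Stacked configurations with equal volumes are extremal by Lemma \ref{lem:prism}. We prove the inequality, and that there are no other extremal triples, by induction on the rank. Proposition \ref{prop:rankone} starts the induction. Let $k\ge2$, and assume the theorem for all convex bodies and all configurations of rank at most $k-1$. Let $\iota_U(A,B)=0$, where $U$ has codimension $k$. By \eqref{eq:nowall}, we may assume that $V_A,V_B>0$.

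\medskip\noindent{\bf Step 1: the inequality.} Choose a plane $\Pi\subset U^\perp$ and perform the bisection. By Lemma \ref{lem:thin} and Markov's inequality, there are families $\mathcal G_j\subset\mathcal Q_j$ of {\it good} cells such that
\begin{equation}\label{eq:good}
2^{-j}\#\mathcal G_j\to1\qquad\text{and}\qquad \max_{Q\in\mathcal G_j}2^j\,\iota_{U+\R\theta_Q}(A_Q,B_Q)\to0.
\end{equation}
Fix a subspace $U_1\supset U$ of codimension $k-1$, and let $Q_j\in\mathcal G_j$ be any sequence of good cells. By John's theorem, there are linear maps $L_j$ such that a translate of $L_jK_{Q_j}$ lies between the balls of radii $1$ and $n$ centered at the origin. After composing with rotations, we have $L_jU=U$ and $L_j(U+\R\theta_{Q_j})=U_1$. We dilate $(L_jA_{Q_j},L_jB_{Q_j})$ so that its volumes become $V_A$ and $V_B$. We call the resulting triples the {\it rescaled cells}.

By \eqref{eq:good}, $\iota_{U_1}$ tends to zero along the rescaled cells. By Blaschke's selection theorem, every subsequence of the rescaled bodies has a further subsequence converging to a convex body. Lemma \ref{lem:compact} thus gives $\liminf_j\min_{Q\in\mathcal G_j}E_Q/\Lambda_Q\ge1$. On the other hand, Lemma \ref{lem:cut} yields
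$$E_K(A,B)\ge\sum_{Q\in\mathcal G_j}E_Q\ge\big(2^{-j}\#\mathcal G_j\big)\Big(\min_{Q\in\mathcal G_j}\frac{E_Q}{\Lambda_Q}\Big)\Lambda_K(A,B).$$
Letting $j\to\infty$ proves \eqref{eq:main} for rank at most $k$.

From now on, let $(A,B,K)$ be extremal. All cells have rank at most $k$, and therefore
$$\Lambda_K(A,B)=\sum_{Q\in\mathcal Q_j}\Lambda_Q\le\sum_{Q\in\mathcal Q_j}E_Q\le E_K(A,B)=\Lambda_K(A,B).$$
So every cell is extremal, and equality holds in Lemma \ref{lem:cut}. Lemma \ref{lem:compact} and the induction hypothesis now give the following property.
\begin{itemize}
\item[(S)] Every sequence of rescaled good cells with $j\to\infty$ has a subsequence which converges, up to translations, to a prism and a stacked configuration. If $k=2$, the base of this prism is parallel to $U_1$.
\end{itemize}

\medskip\noindent{\bf Step 2: equality for $k\ge3$.} Fix a direction $v$. For a set $X$, define
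$$\Delta_v(X)=\int_{v^\perp}\inf_I\,\Hm^1\big((X\cap(x+\R v))\,\triangle\, I\big)\dd x,$$
where $I$ runs over the segments of the line $x+\R v$. We have $\Delta_v(X)\le|X\triangle Y|$ for every convex set $Y$, and $\Delta_{Lv}(LX)=|\det L|\,\Delta_v(X)$. Since $k\ge3$, we can choose $\Pi\subset U^\perp\cap v^\perp$. The cells are then unions of lines parallel to $v$, so that $\Delta_v(A)=\sum_{Q\in\mathcal Q_j}\Delta_v(A_Q)$.

Stacked configurations consist of convex sets. Hence (S) gives $\max_{Q\in\mathcal G_j}2^j\Delta_v(A_Q)\to0$. The other cells contribute at most their volume, which tends to zero in total. We conclude that $\Delta_v(A)=0$.

Thus, in every direction, almost every line meets $A$ in a segment. By the criterion used in De Giorgi's proof of the isoperimetric inequality, see \cite{Fusco}, $A$ is convex. The same applies to $B$. A hyperplane therefore separates $A$ from $B$, the rank is one, and Proposition \ref{prop:rankone} concludes the argument.

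\medskip\noindent{\bf Step 3: a foliation for $k=2$.} Now $\Pi=U^\perp$. Let $K'$ and $K'_Q$ be the orthogonal projections of $K$ and $K_Q$ onto $\Pi$. The sets $K'_Q$ are obtained by cutting $K'$ with lines. Almost no line parallel to a given vector of $U$ meets both $A$ and $B$ in positive length. By the slicing formula, this gives $\nu_A\in\Pi$ almost everywhere on $\Sigma$. Every cell has an interface of positive measure, by \eqref{eq:nowall}. Hence, Lemma \ref{lem:cut} shows that every $K'_Q$ meets two distinct parallel supporting lines of $K'$.

Consider a nested sequence of cells $Q_j\in\mathcal Q_j$. The set $\bigcap_jK'_{Q_j}$ is compact and convex. It has empty interior, because $|K_{Q_j}|\to0$. By compactness, it also meets two distinct parallel supporting lines of $K'$. It is therefore a chord of $K'$ joining these two lines.

Chords arising from different sequences are weakly separated by a line. If they share an interior point of $K'$, both lie on this line, and they coincide. We have shown the following.
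\begin{itemize}
\item[(F)] Every interior point $x$ of $K'$ lies on exactly one such chord $\sigma(x)$. Every $K'_Q$ which contains $x$ contains $\sigma(x)$. If $x\in\partial K'_Q$, the line through $\sigma(x)$ supports $K'_Q$.
\end{itemize}
The last statement holds because $x$ is in the relative interior of $\sigma(x)$. In particular, every cut of $K'$ runs along one of the chords.

\medskip\noindent{\bf Step 4: the chords are parallel.} Fix an interior point of $K'$. We use affine coordinates $(x_1,x_n)$ on $\Pi$ in which this point is the origin and its chord is vertical. The chords do not cross inside $K'$. Hence, for some small $\delta>0$ and all $|p|\le\delta$, the chord $\sigma(p,0)$ lies on a line $x_1=p+m(p)x_n$, and these lines are disjoint in $\{|x_n|\le\delta\}$. This gives $|m(p)-m(p')|\le|p-p'|/\delta$. We claim that $m'=0$ almost everywhere.

If $K'_Q$ meets $[-\delta,\delta]\times\{0\}$ in a segment of length $w$, then (F) gives $|K_Q|\ge cw$, with $c>0$ independent of $Q$. By \eqref{eq:good}, the total length of these segments over the cells that are not good tends to zero. So almost every $p$ is a point of differentiability of $m$ such that $(p,0)\in K'_{Q_j}$ for a sequence of good cells $Q_j$, with $j\to\infty$ along a subsequence.

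Write $K'_{Q_j}\cap\{x_n=0\}=[p_j,p_j']\times\{0\}$. Then $p_j<p_j'$ and both numbers tend to $p$. By (F), $K'_{Q_j}$ contains the chords $\sigma(p_j,0)$ and $\sigma(p_j',0)$ and lies between their lines. Consequently, the images of $K'_{Q_j}$ under the affine maps
$$(x_1,x_n)\mapsto\Big(\frac{x_1-p_j-m(p_j)x_n}{p_j'-p_j},\,x_n\Big)$$
converge to the trapezoid
$$T=\{(t,x_n)\colon x_n\in I,\ 0\le t\le1+m'(p)x_n\},$$
where $I$ is the range of $x_n$ on $\sigma(p,0)$.

On the other hand, the projection along $U$ of a prism with base parallel to $U_1\supset U$ is a parallelogram. By (S), other affine images of $K'_{Q_j}$ thus converge to a parallelogram along a subsequence. Two nondegenerate limits of affine images of the same convex bodies are affinely equivalent. Hence $T$ is a parallelogram, that is, $m'(p)=0$.

It follows that the direction of $\sigma(x)$ is locally constant, and hence constant, in the interior of $K'$.

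\medskip\noindent{\bf Step 5: equality for $k=2$.} A chord joining two parallel supporting lines is a longest chord in its direction. So all vertical chords through the interior of $K'$ have the same length, and $K'$ is a parallelogram. After a change of coordinates, $K'=[0,1]^2$ and all cuts are of the form $\{x_1={\rm const}\}$. By the last part of Lemma \ref{lem:thin}, we may define the good cells with $\theta_Q=e_1$ and take $U_1=\{x_n=0\}$.

The range of $x_n$ on each $K_Q$ is $[0,1]$, and the profile $g$ of $K$ is the average of the profiles $g_Q$ over $Q\in\mathcal Q_j$. By (S), $\max_{Q\in\mathcal G_j}\|g_Q-1\|_{L^1}\to0$. Hence $g\equiv1$, and $K$ is a prism with horizontal base. Since $K'$ is the unit square, the first component of its axis vanishes. A shear which preserves $x_1$ and $x_n$ therefore brings $K$ to the form $K_0\times[0,1]$.

Now each cell $Q$ is a union of vertical lines, and each $K_Q$ is a prism with axis $e_n$. We can thus rescale the good cells by linear maps which act on the horizontal variables only. Lemma \ref{lem:compact} and Proposition \ref{prop:rankone} apply as before, and all limits are stacked along $e_n$ with equal volumes. For such limits, the quantity
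$$\Delta'(A,B)=\int_{\R^{n-1}}\big|\Hm^1(A\cap(x'+\R e_n))-\Hm^1(B\cap(x'+\R e_n))\big|\dd x'$$
vanishes. It is also continuous in $L^1$ and additive over the cells. As in Step 2, we obtain $\Delta'(A,B)=0$. Hence $M_A=M_B=M$, and $(A,B)$ is stacked by Lemma \ref{lem:prism}(ii). This completes the induction. \qed

\subsection{Proof of Theorem \ref{thm:3d}}

Up to a linear map and a translation, $K=K_0\times[0,1]$ with $K_0=-K_0$ and $|K_0|=1$. If $K_0$ is a parallelogram, the statement is a linear image of \cite[Theorem 1.1]{FGS3}. We thus assume that it is not.

Let $(A,B)$ be a configuration with the given volumes. Set $a(y)=|A_y|$, $b(y)=|B_y|$, $c=a+b$, and $\Phi=\Phi_{1/2}$. Recall that $N=(M_A+M_B+M)/2\ge M$. We claim that
\begin{equation}\label{eq:claim}
\int_\R\sqrt{\Phi(a,b)}\dd y\ge V\Big(\frac23N\Big)^{-1/2}.
\end{equation}
Assume this for the moment. If both $a$ and $b$ are positive on a set of positive measure, then \eqref{eq:slicing}, Proposition \ref{prop:planar}, and the arithmetic-geometric mean inequality give
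$$E_K(A,B)>N+2V\Big(\frac23N\Big)^{-1/2}\ge3\Big(\frac32V^2\Big)^{1/3}.$$
Otherwise, Lemma \ref{lem:prism}(i) applies. In both cases the theorem follows.

It remains to prove \eqref{eq:claim}. By symmetry, we assume that $M_A\le M_B$. Almost everywhere we have $a\le M_A$, $b\le M_B$, and $c\le M$. Moreover, $V_A\ge V/3$.

\medskip\noindent{\bf Case 1: $M_A\le M/3$.} The point $(a,b)/M$ lies in the quadrilateral with vertices $(0,0)$, $(\frac13,0)$, $(\frac13,\frac23)$, and $(0,1)$. Let $p=3\sqrt{3/2}-2\in(1,\sqrt3)$. At these four vertices, the concave function $\sqrt\Phi$ is at least as large as the linear function $(a,b)\mapsto pa+b$. Hence $\sqrt{\Phi(a,b)}\ge(pa+b)/\sqrt M$. Integrating and using $pV_A+V_B\ge\sqrt{3/2}\,V$ and $M\le N$, we get \eqref{eq:claim}.

\medskip
For the other cases, we set $t=a/c$ and $\rho=c^2/\Phi(a,b)$ wherever $c>0$. Then $\sqrt\Phi=c\rho^{-1/2}$. By Jensen's inequality, it suffices to show that
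\begin{equation}\label{eq:claim2}
\int_\R c\rho\dd y\le\frac23NV.
\end{equation}
The definition of $\Phi$ gives
$$\rho=\frac{c}{1+\frac32t}\le b\quad\text{for } t\le\tfrac13,\qquad \rho=\frac23c\quad\text{for }\tfrac13\le t\le\tfrac23,\qquad \rho\le a\quad\text{for } t\ge\tfrac23.$$

\medskip\noindent{\bf Case 2: $M_B\le2M/3$.} Then $\rho\le2M/3\le2N/3$ almost everywhere, and \eqref{eq:claim2} holds.

\medskip\noindent{\bf Case 3: $M_A\ge M/3$ and $M_B\ge2M/3$.} The affine function
$$R(t)=\tfrac13M+\big(\tfrac23-t\big)M_B+tM_A$$
is nonincreasing, and $R(1/3)=2N/3$. We check that $\rho\le R(t)$. For $t\le1/3$, the bounds $M_B\ge(1-t)c$ and $M_A\ge c/3$ give
$$\big(1+\tfrac32t\big)R(t)\ge c\big(1+\tfrac32t\big)\big(1-\tfrac43t+t^2\big)=c\big(1+\tfrac t6(1-3t)^2\big)\ge c.$$
For $1/3\le t\le2/3$, the bounds $M_B\ge2c/3$ and $M_A\ge tc$ give $R(t)\ge c(\frac23+(t-\frac13)^2)$. For $t\ge2/3$, we have $R(t)\ge R(1)\ge M_A\ge a$. Therefore,
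$$\int_\R c\rho\dd y\le\int_\R cR(t)\dd y=VR(V_A/V)\le VR(1/3),$$
which is \eqref{eq:claim2}. \qed

\section{Proofs of the auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:cut}}

It suffices to consider one cut. Let $X^\pm=X\cap\{\pm(x\cdot\theta-s)>0\}$ for a set $X$ of finite perimeter, and let $K^\pm=K\cap\{\pm(x\cdot\theta-s')\ge0\}$. Denote by $T^\pm$ the traces of $X^\pm$ on the hyperplane $\{x\cdot\theta=s\}$. This hyperplane contributes
$$h_K(\theta)\,|T^-\setminus T^+|+h_K(-\theta)\,|T^+\setminus T^-|$$
to $P_K(X)$. It contributes $s'(|T^-|-|T^+|)$ to $P_{K^-}(X^-)+P_{K^+}(X^+)$. The second quantity does not exceed the first, since $-h_K(-\theta)\le s'\le h_K(\theta)$. Away from the hyperplane, we use $h_{K^\pm}\le h_K$. This shows
$$P_{K^-}(X^-)+P_{K^+}(X^+)\le P_K(X).$$
Equality requires $h_{K^\pm}(\nu_X)=h_K(\nu_X)$ almost everywhere on $\partial^*X$ in the respective open half-space. We apply this to $X=A,B,C$ and use \eqref{eq:energy}. The statement on equality follows because $\nu_B=-\nu_A$ on the interface, and the interface of $(A^\pm,B^\pm)$ lies in the open half-space up to a null set. \qed

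\subsection{Proof of Lemma \ref{lem:thin}}

Let $\pi$ be the orthogonal projection onto $U^\perp$. Up to null sets, $A\subset\pi^{-1}(A')$ and $B\subset\pi^{-1}(B')$ for two disjoint Borel sets $A',B'\subset U^\perp$. Given $\varepsilon>0$, choose compact sets $A''\subset A'$ and $B''\subset B'$ such that $Z=C\setminus\pi^{-1}(A''\cup B'')$ has volume at most $\varepsilon$. These compact sets have distance $\delta>0$ and lie in a ball $D$ of radius $R$ centered at the origin.

Let $Q$ be a cell and let $\theta\in\Pi$ be a unit vector. Suppose that $Q\cap D$ contains no segment of length $\delta$ parallel to $\theta$. As $Q$ is convex and invariant under $U$, no translate of $U+\R\theta$ can then meet both $A_Q\setminus Z$ and $B_Q\setminus Z$. Hence $\iota_{U+\R\theta}(A_Q,B_Q)\le|Z\cap Q|$.

If there is no such $\theta$, the planar convex set $Q\cap D\cap\Pi$ contains two orthogonal segments of length $\delta$, so that its area is at least $\delta^2/2$. This happens for at most $8R^2/\delta^2$ cells in $\mathcal Q_j$, each of which carries the volume $2^{-j}V$. We conclude that
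$$\limsup_{j\to\infty}\sum_{Q\in\mathcal Q_j}\inf_{\theta}\iota_{U+\R\theta}(A_Q,B_Q)\le\varepsilon,$$
which proves the first claim. If all cuts have the normal $\theta$, the cells are slabs. At most $2R/\delta$ of them contain a segment of length $\delta$ parallel to $\theta$ within $D$, and the second claim follows in the same way. \qed

\subsection{Proof of Lemma \ref{lem:compact}}

We may assume that $0$ is an interior point of $K$ and that the energies are bounded. Then the Euclidean perimeters of $A_j$ and $B_j$ are bounded. Let $a$ and $b$ be their volumes.

We use concentration compactness for clusters, see \cite{NPST}, in the following form. Along a subsequence, there are at most countably many sequences of points $(x_j^i)_j$, with $|x_j^i-x_j^{i'}|\to\infty$ for $i\ne i'$, such that $(A_j-x_j^i,B_j-x_j^i)$ converges in $L^1_{\rm loc}$ to a configuration $(A^i,B^i)$, and
$$\sum_i|A^i|=a,\qquad\sum_i|B^i|=b.$$
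The properties of $\iota_U$ give $\iota_U(A^i\cap D,B^i\cap D)=0$ for every ball $D$, and hence $\iota_U(A^i,B^i)=0$. For each $\varepsilon>0$, we have $h_{K_j}\ge(1-\varepsilon)h_K$ for large $j$. By the lower semicontinuity of the three terms in \eqref{eq:energy} on open sets, and by the assumption,
$$\liminf_jE_{K_j}(A_j,B_j)\ge\sum_iE_K(A^i,B^i)\ge\sum_i\Lambda_K(A^i,B^i)\ge\lim_j\Lambda_{K_j}(A_j,B_j).$$
The last step uses the subadditivity of $s\mapsto s^q$.

For extremal triples, all these inequalities are equalities. By strict subadditivity, only one of the sets $A^i$ and only one of the sets $B^i$ has positive volume. They have the same index by \eqref{eq:nowall}. No volume is lost, so the convergence holds in $L^1$, and the limit is extremal. \qed

\subsection{Proof of Lemma \ref{lem:prism}}

We may assume that $|K_0|=1$ and $M_A\le M_B$. Let $d=n-1$. For almost every $y$ with $|C_y|>0$, either assumption gives
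\begin{equation}\label{eq:slice}
E_{K_0}(A_y,B_y)\ge P_{K_0}(C_y)\ge d\,|C_y|^{1-1/d}\ge d\big(|A_y|M_A^{-1/d}+|B_y|M_B^{-1/d}\big).
\end{equation}
Put $\bar M=(V_AM_A+V_BM_B)/V$. Since $V_A/V\ge\alpha/(1+\alpha)$ and $M\ge M_B$, we have
$$N\ge\alpha M_A+M_B\ge(1+\alpha)\bar M.$$
By \eqref{eq:slicing}, Jensen's inequality, and the arithmetic-geometric mean inequality,
$$E_K(A,B)\ge(1+\alpha)\bar M+dV\bar M^{-1/d}\ge n(1+\alpha)^{1/n}V^q.$$
Stacked configurations with horizontal base give equality at every step.

Conversely, suppose that equality holds. Then $M_A=M_B=M$. By \eqref{eq:slice}, almost every slice $C_y$ which is not null has measure $M$, so it coincides with the projection $D$ of $C$. Moreover, $D$ is homothetic to $K_0$, and the slice contains no interface. As $D$ is convex, it belongs entirely to one phase. Thus $A=D\times S_A$ and $B=D\times S_B$. Equality in \eqref{eq:slicing} shows that $S_A$, $S_B$, and $S_A\cup S_B$ are intervals. Equality in the last step gives $|S_A\cup S_B|=V/M=(1+\alpha)M^{1/d}$. This is \eqref{eq:stacked}. \qed

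\subsection{Proof of Proposition \ref{prop:rankone}}

We may assume that $V_A,V_B>0$, that $U$ is horizontal, and that the range of $x_n$ on $K$ is $[0,1]$. Let $g$ be the profile of $K$ and $G(y)=\int_0^yg$. Choose $s\in(0,1-\alpha)$ such that $G(s)=1-G(s+\alpha)$, and put $u=G(s+\alpha)$. We will prove that
\begin{equation}\label{eq:u}
u\ge\frac{1+\alpha}2,\quad\text{with equality only if $g$ is constant,}
\end{equation}
and that
\begin{equation}\label{eq:rankone}
E_K(A,B)\ge n(u|K|)^{1/n}\big(V_A^q+V_B^q\big).
\end{equation}
Together, these give \eqref{eq:main}. For an extremal triple, they show that $K$ is a prism with horizontal base. Lemma \ref{lem:prism}(i) then applies after a shear, and it finishes the proof.

\medskip\noindent{\bf Step 1: proof of \eqref{eq:u}.} This is the one-dimensional inequality of \cite{LS}. We include the argument, since we need the equality case. Let $\tilde g(y)=ce^{2\beta y}$ agree with $g$ at $s$ and $s+\alpha$. By log-concavity, $g\ge\tilde g$ on the band $[s,s+\alpha]$, and $g\le\tilde g$ on the two tails $[0,s]$ and $[s+\alpha,1]$. Therefore,
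$$\frac{2u-1}{1-u}\ge\max\{r_-(s),r_+(s)\},$$
where $r_-(s)$ and $r_+(s)$ are the ratios of the $\tilde g$-mass of the band to that of the lower and of the upper tail.

For fixed $\tilde g$, the function $r_-$ is strictly decreasing and $r_+$ is strictly increasing. At the point where they agree, the band carries the fraction $\tanh(\alpha\beta)/\tanh\beta$ of the mass. This fraction is to be read as $\alpha$ for $\beta=0$, and it is larger than $\alpha$ otherwise. Hence $(2u-1)/(1-u)\ge2\alpha/(1-\alpha)$, which is the inequality in \eqref{eq:u}. Equality forces $\beta=0$ and $r_-(s)=r_+(s)$, and then $g=\tilde g$ on all three intervals.

Set $\kappa=(1-u)/u<1$. The functions $G$ and $1-G$ are log-concave, since $g$ is. In particular, $z\mapsto G^{-1}(e^z)$ is convex, so that $G^{-1}(x)-G^{-1}(\kappa x)$ is nondecreasing in $x$. Its value at $x=u$ is $\alpha$. Arguing in the same way at the upper end, we get
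\begin{equation}\label{eq:overlap}
G^{-1}(x)-G^{-1}(\kappa x)\le\alpha,\qquad G^{-1}(1-\kappa x)-G^{-1}(1-x)\le\alpha\qquad\text{for } 0\le x\le u.
\end{equation}

\medskip\noindent{\bf Step 2: reduction to finitely many layers.} The function $a(y)=|A_y|$ has bounded variation. The set of points where both of its one-sided limits are positive is open, and it carries $A$. For each component $I$ of this set, let $A_I=A\cap\{x_n\in I\}$. At a finite endpoint of $I$, one of the two traces of $A$ is null. Hence $\partial^*A_I\subset\partial^*A\cap\{x_n\in\bar I\}$ up to null sets, and the perimeters of the sets $A_I$ are summable.

The same holds for $B$, and the two open sets are disjoint because $\iota_U(A,B)=0$. Keeping only finitely many pieces of $A$ and $B$ thus changes the volumes and the energy arbitrarily little. In proving \eqref{eq:rankone}, we may therefore assume that there are levels $-\infty=y_0<y_1<\dots<y_m=\infty$ such that the layers $C_i=C\cap\{y_{i-1}<x_n<y_i\}$ have positive volume and belong alternately to $A$ and to $B$.

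\medskip\noindent{\bf Step 3: proof of \eqref{eq:rankone}.} We compare each layer with a truncated Wulff shape, in the spirit of \cite{Winterbottom}. Let $\mu_i=u|C_i|/V_A$ if $C_i\subset A$, and $\mu_i=u|C_i|/V_B$ if $C_i\subset B$. The $\mu_i$ with even index add up to $u$, and so do those with odd index. Choose $k$ with $\sum_{i<k}\mu_i\le u$ and $\sum_{i>k}\mu_i\le u$. Put $\xi_0=\xi_{m+1}=0$ and
$$\xi_i=\sum_{j\le i}\kappa^{i-j}\mu_j\quad\text{for } i<k,\qquad \xi_i=\sum_{j\ge i}\kappa^{j-i}\mu_j\quad\text{for } i>k.$$
All these numbers lie in $[0,u]$. Define the intervals
$$J_i=[\kappa\xi_{i-1},\xi_i]\ \ (i<k),\qquad J_k=[\kappa\xi_{k-1},1-\kappa\xi_{k+1}],\qquad J_i=[1-\xi_i,1-\kappa\xi_{i+1}]\ \ (i>k).$$
Then $|J_i|=\mu_i$ for $i\ne k$. Splitting the indices according to their parity, we also find
$$|J_k|=1-\sum_{j\ne k}\kappa^{|j-k|}\mu_j\ge1-(u-\mu_k)-\kappa u=\mu_k.$$
Let $[l_i,r_i]=G^{-1}(J_i)$ and $K_i=K\cap\{l_i\le x_n\le r_i\}$. We have $|K_i|\ge\mu_i|K|$, and \eqref{eq:overlap} gives $r_i-l_{i+1}\le\alpha$.

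Let $T^-$ and $T^+$ be the traces of $C_i$ and $C_{i+1}$ on the hyperplane $\{x_n=y_i\}$. Since $h_K(e_n)=1$ and $h_K(-e_n)=0$, this hyperplane contributes
$$|T^-\setminus T^+|+\alpha|T^-\cap T^+|\ \ge\ r_i|T^-|-l_{i+1}|T^+|$$
to $E_K(A,B)$. The right-hand side is its contribution to $P_{K_i}(C_i)+P_{K_{i+1}}(C_{i+1})$. Inside the layers, we use $h_{K_i}\le h_K$. Together with \eqref{eq:wulff}, this gives
$$E_K(A,B)\ge\sum_iP_{K_i}(C_i)\ge n|K|^{1/n}\sum_i\mu_i^{1/n}|C_i|^q=n(u|K|)^{1/n}\big(V_A^q+V_B^q\big).\qquad\qed$$

\subsection{Proof of Proposition \ref{prop:planar}}

Write $e=E_{K_0}(A,B)/2$, $a=|A|$, and $b=|B|$. Since $\alpha=1/2$, the energy is the total anisotropic length of the boundary network.

\medskip\noindent{\bf Step 1: three arcs.} Suppose that the network consists of three polygonal arcs which join two points $P$ and $P'$ and are otherwise disjoint. We choose area-preserving coordinates in which $P'-P=(w,0)$ with $w>0$ and the range of $x_2$ on $K_0$ is $[-1,1]$. For $h\in[0,1]$, let $G(h)$ be the area of the cap $W_h=K_0\cap\{x_2\ge1-2h\}$. The function $G'$ is concave and symmetric about $1/2$. It is not constant, because $K_0$ is not a parallelogram. Hence
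\begin{equation}\label{eq:G}
G(h)+G(1-h)=1,\qquad G(h)>h\ \text{ for }\tfrac12<h<1,\qquad G'(\tfrac12)>G'(1).
\end{equation}

Consider an arc with anisotropic length $L$ which encloses the signed area $\tau$ together with the segment $PP'$. Reflecting the arc in the midpoint of $PP'$ keeps $L$ and changes the sign of $\tau$. So we may assume that the segment from $P$ to $P'$, followed by the arc, is a closed curve of signed area $|\tau|$. The Wulff inequality holds for closed curves with the signed area in place of the area, as one sees by applying \eqref{eq:wulff} to the superlevel sets of the winding number. We use it with the body $W_h$. Since $h_{W_h}\le h_{K_0}$ and $h_{W_h}(-e_2)=2h-1$, we get
$$L+(2h-1)w\ge2\sqrt{G(h)|\tau|},$$
where the case $h=0$ follows by continuity.

Let $x\le y\le z$ be the values of $|\tau|$ for the three arcs. Adding the three inequalities, we obtain $e^2\ge F(x,y,z)$, where
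$$F(x,y,z)=\max_{h_1+h_2+h_3=3/2}\Big(\sqrt{G(h_1)x}+\sqrt{G(h_2)y}+\sqrt{G(h_3)z}\Big)^2.$$
The pairwise differences of the three signed areas are $a$, $b$, and $a+b$, up to sign. Hence $y+z\ge a+b$ and $x+y\ge\min\{a,b\}$. It thus suffices to find $\lambda>1/2$ such that
\begin{equation}\label{eq:F}
F(x,y,z)\ge y+z+\lambda\min\{3(x+y),\,y+z\}.
\end{equation}
We first show that \eqref{eq:F} is strict for $\lambda=1/2$ and $y>0$.

If $z\le2y$, we take $h_1=0$, $h_2=\frac{3y}{2(y+z)}$, and $h_3=\frac{3z}{2(y+z)}$. Both $h_2$ and $h_3$ lie in $[1/2,1]$, so \eqref{eq:G} gives $F\ge\frac32(y+z)$. This is strict if $z<2y$. If $z=2y$, we move to $(h_2,h_3)=(\frac12+\varepsilon,1-\varepsilon)$. The derivative of the sum of square roots at $\varepsilon=0$ is $\sqrt{y/2}\,(G'(\frac12)-G'(1))>0$, so the inequality is strict again.

If $\zeta:=z-2y>0$, we take $h_2=1/2$, $G(h_1)=x/(x+z)$, and $h_3=1-h_1$. This gives
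\begin{equation}\label{eq:F2}
F\ge\Big(\sqrt{x+z}+\sqrt{y/2}\Big)^2=y+z+x-\frac y2+\sqrt{4y^2+2y(x+\zeta)}.
\end{equation}
We have to check that the last square root exceeds $2y+\mu$, where $\mu=\frac12\min\{3x,\zeta\}-x$. This is clear if $\mu\le0$. Otherwise, $0<\mu\le x/2$ and $\zeta>2x$, so that
$$(2y+\mu)^2\le4y^2+2xy+\frac{x^2}4<4y^2+2y(x+\zeta).$$

To improve the constant, we normalize $z=1$. For $y\le1/25$, the bound \eqref{eq:F2} gives $F\ge1+y/2+\sqrt{2y}\ge1+7y$, which implies \eqref{eq:F} for all $\lambda\le1$. For $y\ge1/25$, we use that $F$ depends continuously on $(x,y)$ and on the direction of $P'-P$. By compactness, \eqref{eq:F} holds with some $\lambda\in(0.5,0.51]$ which depends only on $K_0$. We fix this $\lambda$.

\medskip\noindent{\bf Step 2: general networks.} We exclude additional components by a decomposition estimate of the kind used in \cite{Hutchings}. By the density of polyhedral partitions \cite{BCG}, it suffices to consider bounded polygonal sets. After a small modification near the vertices, at most three edges meet at each vertex. The {\it faces} are the components of the complement of the network, and each belongs to $A$, to $B$, or to the exterior phase.

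Suppose that $e<\sqrt{\Phi_\lambda(a,b)}$. Among the finitely many configurations obtained by reassigning the bounded faces to the three phases, we pass to one which minimizes $e-\sqrt{\Phi_\lambda(a,b)}$. It has $a,b>0$ by \eqref{eq:wulff}. Write $\Phi=\Phi_\lambda(a,b)$.

A bounded face of area $\varepsilon$ has perimeter at least $2\sqrt\varepsilon$. Reassign it to the phase with which it shares the larger part of its boundary. This lowers $e$ by at least $\sqrt\varepsilon/2$, and it lowers $\Phi$ by at most $(1+3\lambda)\varepsilon\le3\varepsilon$. By minimality, $\sqrt\varepsilon/2\le3\varepsilon/\sqrt\Phi$, that is,
\begin{equation}\label{eq:face}
\sqrt\varepsilon\ge\tfrac16\sqrt\Phi.
\end{equation}
Next, \eqref{eq:energy} and \eqref{eq:wulff} give
\begin{equation}\label{eq:crude}
e=\tfrac14\big(P_{K_0}(A)+P_{K_0}(B)+P_{K_0}(C)\big)\ge\tfrac12\big(\sqrt a+\sqrt b+\sqrt{a+b}\big)\ge0.97\sqrt\Phi.
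\end{equation}
To see the last inequality, let $a+b=1$ and $a\le1/2$. The function $\frac14(\sqrt a+\sqrt{1-a}+1)^2$ is concave. It equals $1$ at $a=0$, and it exceeds $1.43$ at $a=1/3$ and $a=1/2$. The function $\Phi$ is affine between these points, where its values are $1$, $1+\lambda$, and $1+\lambda$. Finally, $1.43>0.97^2\cdot1.51$.

If $A$ has two or more faces, and the smallest has area $\varepsilon$, then
$$P_{K_0}(A)\ge2\sqrt\varepsilon+2\sqrt{a-\varepsilon}\ge2\sqrt a+2(2-\sqrt2)\sqrt\varepsilon.$$
The same applies to $B$. If the exterior phase has a bounded face of area $\varepsilon$, then $P_{K_0}(C)\ge2\sqrt{a+b}+2\sqrt\varepsilon$. In each case, \eqref{eq:face} and \eqref{eq:crude} give $e\ge(0.97+\frac{2-\sqrt2}{12})\sqrt\Phi>\sqrt\Phi$, a contradiction.

So there are exactly three faces, and each edge separates two different ones. By Euler's formula, the network consists either of two disjoint closed curves or of three arcs joining two triple points. In the first case, $e^2\ge(\sqrt a+\sqrt b)^2\ge\Phi$. In the second case, $e^2\ge\Phi$ by Step 1. Both contradict our assumption. \qed

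\end{document}
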